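\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newcounter{mycount}
\newenvironment{ilist}{\begin{list}{\rm(\roman{mycount})}%
   {\usecounter{mycount}\labelwidth=1cm\itemsep 0pt}}{\end{list}}

\begin{document}

\title{Wald for non-stopping times: A proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_T$ be the sum of the first $T$ terms of a nonnegative i.i.d.\
sequence, where $T$ may depend on the whole sequence, and let
$1<\alpha\le2$. Holroyd, Peres and Steif proved that the terms have finite
$\alpha$-moment if and only if $S_T$ is integrable for every $T$ with finite
$1/(\alpha-1)$-moment, and that the same is true with the last term in place
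of $S_T$. We give a short proof from first principles that treats all
$\alpha$ at once. A union bound replaces the theorems of Hsu--Robbins and
Katz in one direction, and a telescoping sum gives the other. The proof also
yields an explicit bound, and applies to negatively dependent sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=X_1,X_2,\ldots$ be nonnegative random variables, independent and with
a common law (i.i.d.), and put $S_n:=X_1+\cdots+X_n$. By a {\em random time}
we mean any random variable $T$ with values in $\{0,1,2,\ldots\}$, and we set
$S_0=X_0=0$. For a stopping time, Wald \cite{wald} showed that
$\E S_T=\E T\cdot\E X$. A random time that can look ahead may do far better:
$\E S_T$ can be infinite although $\E T$ and $\E X$ are both finite. Holroyd,
Peres and Steif \cite{HPS} found the moment conditions that rule this out.
The purpose of this note is to give a simpler proof of their main theorem.

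\begin{theorem}[Holroyd, Peres and Steif]\label{thm:main}
Fix $\alpha\in(1,2]$ and put $p:=1/(\alpha-1)$, so that $p\ge1$. For a
nonnegative i.i.d.\ sequence $X=X_1,X_2,\ldots$, these three conditions are
equivalent.
\begin{ilist}
\item $\E X^\alpha<\infty$.
\item $\E S_T<\infty$ for every random time $T$ with $\E T^p<\infty$.
\item $\E X_T<\infty$ for every random time $T$ with $\E T^p<\infty$.
\end{ilist}
\end{theorem}

Since $X_T\le S_T$, condition (ii) implies (iii). We prove
(i) $\Rightarrow$ (ii) in Section~\ref{sec:finite} and
(iii) $\Rightarrow$ (i) in Section~\ref{sec:infinite}. The only tools are
Markov's inequality, the union bound and Tonelli's theorem. The first of the
two proofs gives the estimate
\begin{equation}\label{eq:explicit}
\E S_T\le (2e\,\E X^\alpha)^{1/\alpha}\,\bigl(1+4\,\E T^p\bigr).
\end{equation}

Independence cannot simply be dropped: under arbitrary dependence, the
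correct exponent in (ii) is $p+1$ \cite{HPS}. Our argument uses so little of
it, however, that we obtain the following extension.

\begin{proposition}\label{prop:dep}
Theorem~\ref{thm:main} and the bound \eqref{eq:explicit} remain valid for
identically distributed nonnegative $X=X_1,X_2,\ldots$ such that
\begin{equation}\label{eq:neg}
\P(X_k\ge t_k\text{ for all }k\in A)\le\prod_{k\in A}\P(X\ge t_k)
\end{equation}
for all finite sets $A$ of positive integers and all reals $t_k$.
\end{proposition}

In \cite{HPS}, the implication (i) $\Rightarrow$ (ii) is reduced to a rate of
convergence in the law of large numbers. For $\alpha=2$ this is the theorem
of Hsu and Robbins \cite{HR}, which is proved there using Kolmogorov's
maximal inequality and the strong Markov property. For $\alpha<2$ it is a
theorem of Katz \cite{K}, which is quoted. Alternatively, one could appeal to
moment bounds for $\sup_n(S_n-cn^p)$, studied by Kiefer and Wolfowitz
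\cite{KW} for $p=1$ and by Chow and Lai \cite{CL} for power boundaries. On
either route the main work lies in a theorem about the sums $S_n$.

We will need no estimate for $S_n$. Instead we count the terms that reach a
level $t$. If the $j$th such term has arrived by time $T$, then either $T$ is
later than a deterministic deadline, or that term has arrived by the
deadline. The point of the proof is to let the deadline depend on both $t$
and $j$, namely to take it to be
$$
j\,t^{\alpha-1/j}.
$$
The resulting probabilities can then be summed over $j$ and integrated over
$t$ with no loss. The use of a deadline comes from \cite{HPS}, where it is
applied to $S_T$ itself. The binomial bound and geometric series that we use
are those of the standard proof of the Marcus--Pisier inequality for order
statistics; see \cite{MP} and \cite[Chapter~5]{LT}. Treating one large term
differently from two or more goes back to Erd\H{o}s \cite{E}.

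For (iii) $\Rightarrow$ (i) we follow \cite{HPS} in taking $T$ to be a time
at which the sequence enters a deterministic, time-dependent set. Their sets
come from a converse to H\"older's inequality, proved by a gliding hump, and
a further identity is needed to pass from $S_T$ to $X_T$. We define
thresholds by an explicit recursion and compute $\E X_T$ directly. The
recursion adapts the Abel--Dini device of dividing a series by powers of its
partial sums \cite[\S39]{Knopp}, and the computation is the usual one for
threshold rules in prophet inequalities \cite{SC}.

\section{The case of finite $\alpha$-moment}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i) $\Rightarrow$ (ii)]
Let $\E T^p<\infty$. After scaling we may assume $2e\,\E X^\alpha\le1$. Write
$q(t):=\P(X\ge t)$, so that $e\,t^\alpha q(t)\le\frac12$ by Markov's
inequality. Define
$$
N_t:=\#\{1\le k\le T: X_k\ge t\},
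\qquad\text{so that}\qquad
S_T=\int_0^\infty N_t\,dt.
$$

Fix $t\ge1$, and for $j\ge1$ put $m_j:=j\,t^{\alpha-1/j}$. If $N_t\ge j$,
then either $T>m_j$, or some $j$ of the first $\lfloor m_j\rfloor$ terms are
all at least $t$. Since $\binom nj\le(en/j)^j$, the union bound gives
\begin{equation}\label{eq:key}
\P(N_t\ge j)\le \P(T>m_j)+\Bigl(\frac{e\,m_j\,q(t)}{j}\Bigr)^{j}
=\P(T>m_j)+\frac{\bigl(e\,t^\alpha q(t)\bigr)^j}{t}.
\end{equation}
Now sum over $j$. The last terms form a geometric series with ratio at most
$\frac12$, so they total at most $2e\,t^{\alpha-1}q(t)$. For the others, note
that $m_1^p=t$, while $m_j^p\ge j^p\,t^{1+p/2}\ge j\,t^{3/2}$ for $j\ge2$.
As $\sum_{j\ge1}\P(Y>j)\le\E Y$ for any $Y\ge0$, we obtain
$$
\E N_t\le \P(T^p>t)+t^{-3/2}\,\E T^p+2e\,t^{\alpha-1}q(t).
$$
The integrals of these three terms over $t\ge1$ are at most $\E T^p$,
$2\,\E T^p$ and $2e\,\E X^\alpha/\alpha\le1$ respectively. For $t<1$ we use
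$N_t\le T\le T^p$. Altogether,
\[
\E S_T\le 1+4\,\E T^p<\infty.\qedhere
\]
\end{proof}

Undoing the scaling gives \eqref{eq:explicit}.

\section{The case of infinite $\alpha$-moment}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii) $\Rightarrow$ (i)]
Suppose that $\E X^\alpha=\infty$. We will find $T$ with $\E T^p<\infty$ and
$\E X_T=\infty$. We may assume $\mu:=\E X<\infty$, since otherwise
$T\equiv1$ will do. Starting from $s_0:=2$, define for $k\ge1$
$$
b_k:=k^p(s_{k-1}+\mu)^2,\qquad
a_k:=\E\bigl(X\ind[X\ge b_k]\bigr),\qquad
s_k:=s_{k-1}+a_k.
$$
Then $\sum_k a_k=\infty$. Indeed, if not, then $b_k\le Ck^p$ for some
constant $C$, which leads to the contradiction
\begin{equation}\label{eq:diverge}
\sum_{k\ge1}a_k\ge\E\sum_{k\ge1}X\ind[X\ge Ck^p]
=\E\bigl(X\lfloor (X/C)^{\alpha-1}\rfloor\bigr)=\infty.
\end{equation}
Also, $a_k\le\mu$ implies $b_k\ge k^ps_{k-1}s_k$, so by Markov's inequality
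\begin{equation}\label{eq:telescope}
\sum_{k\ge1}k^p\,\P(X\ge b_k)\le\sum_{k\ge1}\frac{a_k}{s_{k-1}s_k}
=\sum_{k\ge1}\Bigl(\frac1{s_{k-1}}-\frac1{s_k}\Bigr)\le\frac12.
\end{equation}

Let $T$ be the first $k\ge1$ with $X_k\ge b_k$, and let $T:=0$ if there is no
such $k$. By \eqref{eq:telescope} we have $\E T^p\le\frac12$, and with
probability at least $\frac12$ no threshold $b_k$ is ever reached. Hence, by
independence,
\begin{equation}\label{eq:reward}
\E X_T=\sum_{k\ge1}a_k\,\P(X_i<b_i\text{ for all }1\le i<k)
\ge\frac12\sum_{k\ge1}a_k=\infty,
\end{equation}
as required.
\end{proof}

{\bf Remark} As observed in \cite{HPS}, Wald's identity prevents a stopping
time from serving as the counterexample, and a last entrance time is used
there. Our $T$ fails to be a stopping time only because of the value $0$.
Thus a single bit of foresight is enough for infinite expected reward: the
prophet need only know whether some threshold will ever be reached.

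\medskip
{\bf Remark} The same construction gives the corresponding implication of
the exponential theorem in \cite{HPS}. Replace $k^p$ by $e^k$ throughout.
Then $\E e^T\le\frac32$, and the floor in \eqref{eq:diverge} becomes
$\lfloor(\log(X/C))^+\rfloor$. So $\E X_T=\infty$ whenever
$\E[X(\log X)^+]=\infty$.

\section{The negatively dependent case}

\begin{proof}[Proof of Proposition~\ref{prop:dep}]
Independence was used twice. In \eqref{eq:key} we needed $j$ given terms to
be all at least $t$ with probability at most $q(t)^j$, and this is a case of
\eqref{eq:neg}. The other use was in \eqref{eq:reward}. For $i<k$, condition
\eqref{eq:neg} gives
\begin{align*}
\E\bigl(X_k\ind[X_k\ge b_k,\ X_i\ge b_i]\bigr)
&=\int_0^\infty\P\bigl(X_k\ge\max\{t,b_k\},\ X_i\ge b_i\bigr)\,dt\\
&\le a_k\,\P(X\ge b_i).
\end{align*}
By the union bound and \eqref{eq:telescope}, it follows that
$$
\E\bigl(X_k\ind[T=k]\bigr)\ge a_k\Bigl(1-\sum_{1\le i<k}\P(X\ge b_i)\Bigr)
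\ge\frac{a_k}2.
$$
Summing over $k$ recovers the lower bound in \eqref{eq:reward}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL}
Y.~S. Chow and T.~L. Lai.
Some one-sided theorems on the tail distribution of sample sums with
applications to the last time and largest excess of boundary crossings.
{\em Trans. Amer. Math. Soc.}, 208:51--72, 1975.

\bibitem{E}
P.~Erd\H{o}s.
On a theorem of Hsu and Robbins.
{\em Ann. Math. Statist.}, 20:286--291, 1949.

\bibitem{HPS}
A.~E. Holroyd, Y.~Peres and J.~E. Steif.
Wald for non-stopping times: the rewards of impatient prophets.
{\em Electron. Commun. Probab.}, 19, no.~78, 1--9, 2014. arXiv:1405.2674.

\bibitem{HR}
P.~L. Hsu and H.~Robbins.
Complete convergence and the law of large numbers.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 33:25--31, 1947.

\bibitem{K}
M.~L. Katz.
The probability in the tail of a distribution.
{\em Ann. Math. Statist.}, 34:312--318, 1963.

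\bibitem{KW}
J.~Kiefer and J.~Wolfowitz.
On the characteristics of the general queueing process, with applications to
random walk.
{\em Ann. Math. Statist.}, 27:147--161, 1956.

\bibitem{Knopp}
K.~Knopp.
{\em Theory and Application of Infinite Series}.
Blackie, London, second edition, 1951.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
{\em Probability in Banach Spaces}.
Springer, Berlin, 1991.

\bibitem{MP}
M.~B. Marcus and G.~Pisier.
Characterizations of almost surely continuous $p$-stable random Fourier
series and strongly stationary processes.
{\em Acta Math.}, 152:245--301, 1984.

\bibitem{SC}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative
random variables.
{\em Ann. Probab.}, 12:1213--1216, 1984.

\bibitem{wald}
A.~Wald.
On cumulative sums of random variables.
{\em Ann. Math. Statist.}, 15:283--296, 1944.

\end{thebibliography}

\end{document}
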